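\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage[many]{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mainRule}{\textsc{EquilibriumStrengthScore}}
\newcommand{\tccRule}{\textsc{PenalizedMaximalLottery}}
\newtcolorbox{rulebox}[1]{colback=blue!6!white,colframe=gray!30!black,title={#1}}

\title{No Constant Degree of Selfishness Suffices:\\ Nearly Tight Bounds for Tournament Rules against Large Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to choose the winner of a round-robin tournament when teams can collude. A tournament rule should be Condorcet consistent and monotone, and a coalition should gain little by fixing the matches among its members.

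Pennock, Schoepflin, and Wang showed that a constant degree of selfishness $\lambda$ is enough to deter every \emph{pair} of teams. They also introduced multiplicative non-manipulability, which requires that no coalition of $k$ teams can multiply its winning probability by more than $\delta$, and asked for the smallest possible $\delta$ for each $k$. For the older additive measure of manipulation, one constant is known to work for all $k$.

We show that the smallest $\delta$ is unbounded, and we determine it up to a factor $O(\log\log k)$. Every Condorcet consistent rule has $\delta=\Omega(\log k/(\log\log k)^3)$, and there is a monotone, Condorcet consistent rule with $\delta=O(\log k/(\log\log k)^2)$ for any number of teams. The lower bound carries over to $\lambda$, so no constant degree of selfishness deters coalitions of all sizes.
\end{abstract}

\section{Introduction}
We consider a basic design problem of computational social choice. Each of $n$ teams plays each other team once, and the results form a \emph{tournament}. The organizer commits in advance to a \emph{tournament rule}, which turns these results into a lottery over the teams. Two requirements are standard. The rule should be \emph{Condorcet consistent}: an undefeated team wins with certainty. It should also be \emph{monotone}: throwing a match never helps the team that throws it.

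Neither requirement protects against collusion. In fact, every Condorcet consistent rule sometimes lets two teams raise their joint winning probability by fixing their match \cite{APT,AK}. The literature therefore asks how small the incentive to collude can be made, and it has three ways to measure that incentive for coalitions of at most $k$ teams. A rule is $k$-SNM-$\alpha$ if no coalition can add more than $\alpha$ to its winning probability \cite{SSW}. It is $k$-MNM-$\delta$ if no coalition can multiply its winning probability by more than $\delta$ \cite{PSW}. It is $k$-NM$_\lambda$ if the gain of a coalition never exceeds $\lambda$ times the probability that its members sacrifice, so that teams with \emph{selfishness} $\lambda$ decline to collude \cite{PSX,DLW}. Each of these notions is stronger than the one before it \cite{DLW}.

For pairs, all three measures admit guarantees that do not depend on $n$. The optimal additive guarantee is $1/3$ \cite{SSW}. Pennock, Schoepflin, and Wang \cite{PSW} obtained $\delta=3.5$ and $\lambda=11$, and Ding, Li, and Wang \cite{DLW} improved these to $\delta=3/2$ and $\lambda=2$. Large coalitions do limited damage under the additive measure, since one rule is $k$-SNM-$2/3$ for all $k$ \cite{SWZZ}. One might expect the same of the two stronger measures. To our knowledge, however, no guarantee independent of $n$ has been given for either of them once $k\ge3$. The only lower bounds for large $k$ come from the additive measure, and that route cannot exclude $\delta=3$ or $\lambda=2$. The value of $\delta$ for general $k$ was left open in \cite{PSW}.

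\begin{quote}
\textbf{Main Question: }\textit{How does the best multiplicative guarantee of a Condorcet consistent rule depend on the coalition size $k$? Can one constant $\delta$, or one constant degree of selfishness $\lambda$, handle coalitions of every size?}
\end{quote}

\subsection{Our Results}
We answer the first question up to a factor $O(\log\log k)$, and the second in the negative. Let $\delta^*(k)$ be the infimum of those $\delta$ for which a Condorcet consistent $k$-MNM-$\delta$ rule exists for every number of teams. We prove that
\[
\Omega\!\left(\frac{\log k}{(\log\log k)^3}\right)\;\le\;\delta^*(k)\;\le\;O\!\left(\frac{\log k}{(\log\log k)^2}\right).
\]
The lower bound (Theorem~\ref{thm:lower}) holds for all rules, and the upper bound (Theorem~\ref{thm:upper}) is achieved by a monotone rule. The lower bound also shows that $k$-NM$_\lambda$ requires $\lambda=\Omega(\log k/(\log\log k)^3)$ (Corollary~\ref{cor:lambda}). Thus the main theorem of \cite{PSW} has no analogue for coalitions of unbounded size.

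The lower bound comes from tournaments in which the teams play many games of hide-and-seek at once. Each game has one safe hiding place, chosen at random. This place can be created by a sequence of manipulations, each of which involves only a small share of the teams in the previous one. A rule with small $\delta$ therefore cannot move much probability onto the teams that hide there. On the other hand, a team that hides safely in every game beats almost everyone else. Together with the few teams that beat it, it holds very little probability, and this coalition can make it undefeated.

The upper bound uses a rule that we call \mainRule. It gives each team a \emph{strength} that falls as a high power of the total strength of the teams that beat it. These strengths are a smoothed equilibrium of the zero-sum game defined by the tournament, and a quadratic identity limits how far a coalition can move them. To obtain monotonicity, we score each team against the equilibrium of the tournament from which that team has been deleted.

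In the appendix we give a second rule, which does not need to know $k$. It is top cycle consistent and satisfies $k$-MNM-$O(\log k\,(\log\log k)^2)$ for all $k$ simultaneously. We do not claim that it is monotone.

\section{Related Work}
The model is due to Altman, Procaccia, and Tennenholtz \cite{APT} and Altman and Kleinberg \cite{AK}. Schneider, Schvartzman, and Weinberg \cite{SSW} introduced the additive relaxation and proved that $\alpha\ge(k-1)/(2k-1)$. Schvartzman, Weinberg, Zlatin, and Zuo \cite{SWZZ} ruled out $\alpha=1/2$ for $k=939$, and gave the non-monotone $k$-SNM-$2/3$ rule mentioned above. Since $k$-MNM-$\delta$ implies $k$-SNM-$(1-1/\delta)$, these results give $\delta\ge2-1/k$, and $\delta>2$ for $k\ge939$. Monotone rules with additive guarantees beyond pairs were analyzed by Dinev and Weinberg \cite{DW} and by Mik\v{s}an\'ik, Schvartzman, and Soukup \cite{MSS}.

Pennock, Schvartzman, and Xue \cite{PSX} introduced selfishness for pairs. The papers closest to ours are \cite{PSW}, which defined $k$-MNM-$\delta$, and \cite{DLW}, which stated $k$-NM$_\lambda$ for general $k$ and compared the three notions. The rules in both papers are analyzed for $k=2$.

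Our constructions borrow several ideas. The geometric weights are those of \cite{PSW}, with a slower rate of decay. The use of the tournament game to protect against the creation of a Condorcet winner comes from \cite{SWZZ}; the equilibrium of this game is the \emph{maximal lottery} \cite{Fishburn,FR,LLL}. Smoothing an equilibrium is in the spirit of quantal response equilibria \cite{MP}, and our comparison of two equilibria adapts the uniqueness argument of Rosen \cite{Rosen}. Evaluating an agent from data that it cannot influence is familiar from impartial division \cite{CMT}. Handing a surplus to a randomly excluded agent is a device of Faltings \cite{Faltings}. Apart from the fixed point theorems of Brouwer and Kakutani, our proofs are self-contained.

\section{Preliminaries}
\begin{definition}[tournament]
A \emph{tournament} $T$ on a finite set $N$ of teams specifies, for every two teams, which one beats the other. We write $B_i$ for the set of teams that beat $i$, $D_i$ for the set of teams that $i$ beats, and $\ell_i=|B_i|$. The tournament induced on $N\setminus\{i\}$ is $T-i$.
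\end{definition}

\begin{definition}[$S$-adjacency]
For $S\subseteq N$, two tournaments on $N$ are \emph{$S$-adjacent} if every match on which they disagree is played between two members of $S$.
\end{definition}

\begin{definition}[tournament rule]
A \emph{tournament rule} $r$ assigns to each tournament $T$ a probability distribution $(r_i(T))_{i\in N}$. We write $r_S(T)=\sum_{i\in S}r_i(T)$.
\end{definition}

\begin{definition}[Condorcet consistency and monotonicity]
A team with no losses is a \emph{Condorcet winner}. A rule is \emph{Condorcet consistent} if it gives probability $1$ to the Condorcet winner whenever there is one. It is \emph{monotone} if changing one loss of a team $i$ into a win never lowers $r_i$.
\end{definition}

The next two definitions concern all coalitions $S$ with $|S|\le k$ and all ordered pairs $T,T'$ of $S$-adjacent tournaments.

\begin{definition}[$k$-MNM-$\delta$ \cite{PSW}]
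A rule is \emph{$k$-MNM-$\delta$} if $r_S(T')\le\delta\, r_S(T)$ always holds.
\end{definition}

\begin{definition}[$k$-NM$_\lambda$ \cite{PSX,DLW}]
A rule is \emph{$k$-NM$_\lambda$} if the following always holds:
\[
r_S(T')\le r_S(T)+\lambda\sum_{i\in S}\max\{r_i(T)-r_i(T'),0\}.
\]
\end{definition}

For a vector $x$ indexed by teams, $x(U)$ denotes $\sum_{i\in U}x_i$. When two tournaments $T$ and $T'$ are under discussion, primes mark the quantities that belong to $T'$.

\section{Limits of Multiplicative Non-Manipulability}
We begin with a necessary condition, whose additive form is the starting point of \cite{SWZZ}.

\begin{observation}\label{obs:dom}
If $r$ is Condorcet consistent and $k$-MNM-$\delta$, then $r_{B_v\cup\{v\}}(T)\ge1/\delta$ for every tournament $T$ and every team $v$ with $\ell_v<k$.
\end{observation}
\begin{proof}
The coalition $B_v\cup\{v\}$ has at most $k$ members, and it can make $v$ a Condorcet winner.
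\end{proof}

This condition alone is easy to meet, since the maximal lottery satisfies it with $\delta=2$. The difficulty is to meet it while also resisting the manipulations that create no Condorcet winner. The main result of this section shows that the two demands conflict.

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that, for all sufficiently large $k$ and all $n\ge k$, every Condorcet consistent $k$-MNM-$\delta$ rule on $n$ teams has
\[
\delta\ge\gamma\,\frac{\ln k}{(\ln\ln k)^3}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:lower}}
Fix an integer $M\ge2$, and set
\[
m=\lceil M\ln M\rceil,\qquad L=\lceil\log_2(mM)\rceil,\qquad n_0=M^{m(L+1)}.
\]
Suppose that $n\ge k\ge n_0$, and that $r$ is a Condorcet consistent $k$-MNM-$\delta$ rule on $n$ teams.

There are $m$ games of hide-and-seek, indexed by $f\in[m]$. Each is played on the tree of strings of length at most $L$ over the alphabet $[M]$. We write $u\preceq u'$ if $u$ is a prefix of $u'$. We call $n_0$ of the teams \emph{players}, and identify them with all the tuples
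\[
x=\bigl(h_1(x),\dots,h_m(x);\,g_1(x),\dots,g_m(x)\bigr),\qquad h_f(x)\in[M]^L,\quad g_f(x)\in[M].
\]
In game $f$, player $x$ has the \emph{hiding place} $h_f(x)$ and the \emph{guess} $g_f(x)$. The other $n-n_0$ teams lose to all players, and their matches with each other are fixed arbitrarily. Every coalition below consists of players, and so has size at most $k$.

\begin{definition}[hide-and-seek tournament]
Let $z=(z_1,\dots,z_m)$ be a tuple of strings of length at most $L$, called the \emph{safe paths}. Let $x,y$ be players with $h_f(x)\ne h_f(y)$. Let $u$ be the longest common prefix of these two hiding places, and let $a$ be the letter that follows $u$ in $h_f(y)$. Then $x$ \emph{catches} $y$ in game $f$ if
\[
g_f(x)=a\qquad\text{and}\qquad ua\not\preceq z_f.
\]
Players with the same hiding place in game $f$ do not catch each other in that game. In the tournament $T(z)$, player $x$ beats player $y$ if $x$ catches $y$ in some game and $y$ catches $x$ in none. If each catches the other, or neither does, the lexicographically smaller player wins.
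\end{definition}

Let $C_f(u)$ be the set of players $x$ with $u\preceq h_f(x)$. The first lemma says that the rule cannot follow a random safe path.

\begin{lemma}\label{lem:path}
Fix a game $f$ and the safe paths of all other games. If $z_f$ is uniform in $[M]^L$, then
\[
\mathbb E\bigl[r_{C_f(z_f)}(T(z))\bigr]\le(2\delta/M)^L.
\]
\end{lemma}
\begin{proof}
Write $T[u]$ for the tournament with $z_f=u$, and let $\mu(u)=r_{C_f(u)}(T[u])$. Fix a string $u$ of length less than $L$. For each letter $a$, define
\[
S_a=C_f(ua)\cup\{x\in C_f(u):g_f(x)=a\}.
\]
Extending the safe path from $u$ to $ua$ gives it exactly one new prefix, namely $ua$. The only effect is to cancel the catches in game $f$ in which the common prefix is $u$, the next letter of the caught player is $a$, and the guess of the catcher is $a$. Both players in such a catch belong to $S_a$. Hence $T[u]$ and $T[ua]$ are $S_a$-adjacent, and
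\[
\mu(ua)\le r_{S_a}(T[ua])\le\delta\, r_{S_a}(T[u]).
\]
The sets $S_a$ lie in $C_f(u)$, and each player belongs to at most two of them. Summing over $a$ gives $\sum_a\mu(ua)\le2\delta\,\mu(u)$. The value of $\mu$ at the empty string is at most $1$, so by induction the sum of $\mu$ over $[M]^L$ is at most $(2\delta)^L$.
\end{proof}

The second lemma says that a player who follows every safe path is almost undefeated.

\begin{lemma}\label{lem:champion}
Let $z_1,\dots,z_m$ all have length $L$, and let $v=(z_1,\dots,z_m;g_1,\dots,g_m)$, where the guesses are independent and uniform. Every player $y\notin\bigcup_fC_f(z_f)$ beats $v$ in $T(z)$ with probability at most $1/M$.
\end{lemma}
\begin{proof}
Every prefix of a hiding place of $v$ is a prefix of the corresponding safe path, so nobody catches $v$. Now consider a game $f$. We have $h_f(y)\ne z_f=h_f(v)$. Let $u$ be the longest common prefix of these strings, and let $ua\preceq h_f(y)$. Then $ua\not\preceq z_f$, so $v$ catches $y$ in game $f$ exactly when $g_f=a$. These $m$ events are independent, and each has probability $1/M$. If any of them occurs, then $v$ beats $y$. The probability that none occurs is $(1-1/M)^m\le e^{-m/M}\le1/M$.
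\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first show that $\delta>M/4$. Suppose otherwise. Draw $z_1,\dots,z_m$ independently and uniformly from $[M]^L$, and let $W=\bigcup_fC_f(z_f)$. We apply Lemma~\ref{lem:path} to each game, conditionally on the safe paths of the others, and obtain
\[
\mathbb E\bigl[r_W(T(z))\bigr]\le m\,2^{-L}\le1/M.
\]
Next draw $v$ as in Lemma~\ref{lem:champion}, and note that $v\in W$. The tournament $T(z)$, and hence the distribution $r(T(z))$, does not depend on which guesses were drawn. So the teams of $B_v\setminus W$ have expected total probability at most $1/M$. Consequently, for some $z$ and $v$,
\[
r_{B_v\cup\{v\}}(T(z))\le2/M.
\]
Since $\ell_v<n_0\le k$, Observation~\ref{obs:dom} gives $\delta\ge M/2$, a contradiction.

Finally, $\ln n_0=m(L+1)\ln M=O(M\ln^3M)$. For large $k$ we can therefore choose $M=\Omega(\ln k/(\ln\ln k)^3)$ with $n_0\le k$.
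\end{proof}

\subsection{Non-Manipulability for $\lambda$}
A team cannot sacrifice more probability than it has. As observed in \cite{DLW}, it follows that a $k$-NM$_\lambda$ rule satisfies $r_S(T')\le r_S(T)+\lambda r_S(T)$, and so is $k$-MNM-$(1+\lambda)$. Theorem~\ref{thm:lower} therefore has the following consequence.

\begin{corollary}\label{cor:lambda}
Every Condorcet consistent $k$-NM$_\lambda$ rule on $n\ge k$ teams has $\lambda=\Omega(\log k/(\log\log k)^3)$. In particular, there is no constant $\lambda$ for which Condorcet consistent rules can deter coalitions of all sizes in all tournaments.
\end{corollary}

\section{A Nearly Optimal Monotone Rule}
A natural first attempt is to slow down the geometric scores of \cite{PSW}, and to select team $i$ with probability proportional to $2^{-\ell_i/k}$ when there is no Condorcet winner. A coalition of $k$ teams then changes each score by a factor of at most $2$. However, suppose that the best team of a large transitive tournament loses to the $k-1$ worst teams. These $k$ teams share probability $O(1/k)$, so Observation~\ref{obs:dom} forces $\delta=\Omega(k)$.

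The best team in this example should be rewarded because the teams that beat it are weak. We therefore divide its score by a high power of their total strength, and we define strength self-consistently.

Throughout this section, $k$ exceeds a sufficiently large absolute constant $k_0$. We set
\[
\Lambda=\ln k,\qquad \Gamma=\frac{\Lambda}{(\ln\Lambda)^2},\qquad \eta=\frac{20\Lambda}{\ln\Lambda},\qquad c=\Lambda^{-1/10},\qquad \kappa=\Lambda^{11/10},\qquad \varepsilon=k^{-1/3}.
\]
Our target guarantee is $O(\Gamma)$. Note that
\[
c^{-\eta}=k^2,\qquad 3^\eta=k^{o(1)},\qquad c/\kappa=\Lambda^{-6/5},\qquad \eta/c=o(\kappa),\qquad \Gamma=\Lambda^{1-o(1)}.
\]
Inequalities between these parameters that we use without comment hold for $k\ge k_0$. None of them involves the number of teams.

\begin{rulebox}{\mainRule}
The \emph{scores} $t_i(T)$ of a tournament $T$, on any set of teams, are defined as follows.
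\begin{enumerate}
\item Give each team $i$ the \emph{weight} $w_i=2^{-\ell_i/k}/(4k)$.
\item Let the \emph{strengths} $x(T)$ be the unique positive solution of
\begin{equation}\label{eq:strength}
x_i=w_i\,p_i^{-\eta},\qquad\text{where } p_i=c+\kappa x_i+x(B_i).
\end{equation}
\item Let $b_i=\sum_{j\in B_i}x_j(T-i)$, and let $s_i$ be the unique positive solution of
\[
s_i\,(c+\kappa s_i+b_i)^{\eta}=w_i.
\]
\item Call $i$ a \emph{favorite} if $\ell_i<k$ and $b_i\le1/\Gamma$. Set $t_i(T)=s_i+1/\Gamma$ if $i$ is a favorite, and $t_i(T)=s_i$ otherwise.
\end{enumerate}
The winner of $T$ is chosen as follows.
\begin{enumerate}\setcounter{enumi}{4}
\item If $T$ has a Condorcet winner, select it.
\item Otherwise, draw a team $z$ uniformly at random. Select each $i\ne z$ with probability $t_i(T-z)/14$, and select $z$ with the remaining probability.
\end{enumerate}
\end{rulebox}

We call $p_i$ the \emph{pressure} on team $i$. The term $\kappa x_i$ keeps every single team small, so that deleting one team disturbs the others only mildly. The bonus in Step~4 compensates the few teams that this term holds back too much. Steps~3 and~6 provide monotonicity.

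\begin{theorem}\label{thm:upper}
For $k\ge k_0$ and any number of teams, \mainRule\ is Condorcet consistent, monotone, and $k$-MNM-$\delta$ with $\delta=O(\log k/(\log\log k)^2)$.
\end{theorem}

Coalition sizes below $k_0$ are covered by the rule for $k_0$. We have made no attempt to optimize the constants, and $k_0$ is very large.

We use two elementary facts repeatedly. Every pair of teams plays exactly once, so in any tournament every real vector $u$ satisfies
\begin{equation}\label{eq:quad}
\sum_{i\in N}u_i\bigl(\kappa u_i+u(B_i)\bigr)=\bigl(\kappa-\tfrac12\bigr)\|u\|_2^2+\tfrac12u(N)^2.
\end{equation}
Also, for all $\alpha,\beta>0$,
\begin{equation}\label{eq:log}
\min\{\alpha,\beta\}\,|\ln(\alpha/\beta)|\le|\alpha-\beta|\le\max\{\alpha,\beta\}\,|\ln(\alpha/\beta)|.
\end{equation}

\subsection{Stability of the Strengths}
We first compare solutions of \eqref{eq:strength} for adjacent tournaments. The same comparison shows that the solution is unique.

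\begin{lemma}\label{lem:compare}
Let $T,T'$ be $S$-adjacent, let $x,x'$ be positive solutions of \eqref{eq:strength} for $T,T'$, and let $\Delta=x'-x$. Then
\[
\sum_{i\in N}\Delta_i(p_i-p_i')+\bigl(\kappa-\tfrac12\bigr)\|\Delta\|_2^2\le x(S)\,x'(S).
\]
\end{lemma}
\begin{proof}
Let $e_i=x(B_i')-x(B_i)$, so that $p_i'-p_i=\kappa\Delta_i+\Delta(B_i')+e_i$. Applying \eqref{eq:quad} in $T'$ gives
\[
\sum_i\Delta_i(p_i'-p_i)\ge\bigl(\kappa-\tfrac12\bigr)\|\Delta\|_2^2+\sum_i\Delta_ie_i.
\]
The right side of \eqref{eq:quad} does not depend on the tournament, so $\sum_ix_ie_i=0$. Moreover, $e_i=0$ for $i\notin S$, and $e_i\ge-x(S)$ for $i\in S$. Hence $\sum_i\Delta_ie_i=\sum_ix_i'e_i\ge-x(S)x'(S)$.
\end{proof}

\begin{lemma}\label{lem:basic}
For every tournament, \eqref{eq:strength} has a unique positive solution. This solution satisfies $x(N)\le3$, and $c\le p_i\le4$ and $x_i\le4/\kappa$ for all $i$. Moreover, for every $U\subseteq N$,
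\begin{equation}\label{eq:selfpressure}
\sum_{i\in U}x_ip_i\ge c\,x(U)+\tfrac12x(U)^2.
\end{equation}
\end{lemma}
\begin{proof}
The map $x\mapsto(w_ip_i^{-\eta})_{i}$ is continuous and sends the box $\prod_i[0,w_ic^{-\eta}]$ into itself. By Brouwer's theorem it has a fixed point, which is necessarily positive. If $x$ and $x'$ are two solutions, then $\Delta_i(p_i-p_i')\ge0$ for all $i$, because $p_i=(w_i/x_i)^{1/\eta}$ decreases in $x_i$. Lemma~\ref{lem:compare} with $S=\emptyset$ then gives $\Delta=0$.

Inequality \eqref{eq:selfpressure} follows from \eqref{eq:quad}, applied to the tournament induced on $U$.

Now list the teams in nondecreasing order of losses. The first $j$ teams play $\binom j2$ matches among themselves, so the $j$th team has at least $(j-1)/2$ losses. Therefore
\[
w(N)\le\frac1{4k}\sum_{j\ge0}2^{-j/(2k)}\le\frac1{4k}\Bigl(1+\frac{2k}{\ln2}\Bigr)\le1.
\]
For $U=\{i:p_i<1\}$, inequality \eqref{eq:selfpressure} gives $x(U)\le2$. Every other team has $x_i\le w_i$, so $x(N)\le3$. If $p_i\ge1$, then $x_i\le1/(4k)$, and so $p_i\le c+\kappa/(4k)+3\le4$. The remaining bounds follow from $p_i\ge c+\kappa x_i$.
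\end{proof}

The next lemma is the source of the logarithmic guarantee. If a coalition greatly increases its strength, the pressure on its members must fall by a fraction of order $(\ln\Lambda)/\eta$. By \eqref{eq:selfpressure}, this pressure is on average at least a constant times the coalition's new strength. By Lemma~\ref{lem:compare}, the coalition can remove only about as much pressure as its old strength.

\begin{lemma}\label{lem:stable}
Let $T,T'$ be $S$-adjacent, with $|S|\le k$.
\begin{enumerate}
\item[(a)] We have $x'(S)\le640\,\Gamma\,x(S)$.
\item[(b)] If some $i\in S$ has $x_i'\ge c/(2\kappa)$, then $x(S)\ge\Lambda^{-3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $S\ne\emptyset$. Write $a=x(S)$, $a'=x'(S)$, and $\theta_i=\Delta_i(p_i-p_i')$. By \eqref{eq:strength},
\begin{equation}\label{eq:ratio}
\eta\ln(p_i/p_i')=\ln(x_i'/x_i)+\ln(w_i/w_i').
\end{equation}
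For $i\notin S$ we have $w_i=w_i'$, and so $\theta_i\ge0$. For $i\in S$ the number of losses changes by less than $k$, so $|\ln(w_i/w_i')|\le\ln2$.

Suppose that $\theta_i<0$. Then the two terms on the right of \eqref{eq:ratio} have opposite signs, and the second is larger in absolute value. Thus $|\ln(x_i'/x_i)|\le\ln2$, which gives $|\Delta_i|\le x_i$. Also $|\ln(p_i/p_i')|\le(\ln2)/\eta$, which gives $|p_i-p_i'|\le3/\eta$ by \eqref{eq:log} and Lemma~\ref{lem:basic}. So $\theta_i\ge-3x_i/\eta$. Lemma~\ref{lem:compare} now yields
\begin{equation}\label{eq:energy}
\sum_i\max\{\theta_i,0\}+\bigl(\kappa-\tfrac12\bigr)\|\Delta\|_2^2\le aa'+\frac{3a}{\eta}.
\end{equation}

\textbf{Part (a).} Let $R=a'/a$. Since $4\sqrt\Lambda\le640\,\Gamma$, we may assume that $R\ge4\sqrt\Lambda$. Let $H=\{i\in S:x_i'\ge Rx_i/2\}$. Then $x'(S\setminus H)\le Ra/2$, so $x'(H)\ge a'/2$. Each $i\in H$ has $\Delta_i\ge x_i'/2$. By \eqref{eq:ratio} and \eqref{eq:log}, it also has
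\[
p_i-p_i'\ge\frac{p_i'\ln(R/4)}{\eta}\ge\frac{p_i'\ln\Lambda}{2\eta}.
\]
Using \eqref{eq:selfpressure} in $T'$, we obtain
\[
\sum_{i\in H}\theta_i\ge\frac{\ln\Lambda}{4\eta}\sum_{i\in H}x_i'p_i'\ge\frac{\ln\Lambda}{4\eta}\Bigl(\frac{ca'}2+\frac{a'^2}8\Bigr)=\frac{a'(4c+a')\ln\Lambda}{32\eta}.
\]
Since $3/\eta\le4c$, the right side of \eqref{eq:energy} is at most $a(4c+a')$. Hence $R\le32\eta/\ln\Lambda=640\,\Gamma$.

\textbf{Part (b).} Suppose that $a<\Lambda^{-3/2}$. Then $\Delta_i\ge\Lambda^{-6/5}/2-\Lambda^{-3/2}\ge\Lambda^{-6/5}/4$. So the left side of \eqref{eq:energy} is at least $(\kappa/2)\Lambda^{-12/5}/16=\Lambda^{-13/10}/32$. The right side is at most $6a<6\Lambda^{-3/2}$, because $a'\le3$. This is a contradiction for $k\ge k_0$.
\end{proof}

\subsection{From Strengths to Scores}
The score of team $i$ is computed from the strengths in $T-i$. We now show that these are close enough to the strengths in $T$.

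\begin{lemma}\label{lem:delete}
Fix a tournament $T$ and a team $i$. Let $x=x(T)$ and $y=x(T-i)$, and let $u_j=x_j-y_j$ for $j\ne i$. Then
\begin{enumerate}
\item[(a)] $\|u\|_1\le\kappa x_i/2+\varepsilon$;
\item[(b)] $\|u\|_2^2\le30/\kappa^2$;
\item[(c)] $b_i\le x(B_i)+x_i+\varepsilon$;
\item[(d)] $x_i/2\le s_i\le2x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w_j^-$ and $p_j^-$ be the weights and pressures in $T-i$, and let $\sigma=\sum_{j\ne i}u_j$. For $j\ne i$,
\[
p_j-p_j^-=\kappa u_j+u(B_j\setminus\{i\})+x_i\mathbf 1[j\in D_i].
\]
We multiply by $u_j$, sum over $j$, and apply \eqref{eq:quad} in $T-i$. This gives
\begin{equation}\label{eq:delete-id}
\sum_{j\ne i}u_j(p_j^--p_j)+\bigl(\kappa-\tfrac12\bigr)\|u\|_2^2+\tfrac12\sigma^2+x_i\,u(D_i)=0.
\end{equation}
To bound the first sum, let $\tilde p_j=(w_j/y_j)^{1/\eta}$. We have $p_j^-=(w_j^-/y_j)^{1/\eta}$ and $w_j\le w_j^-\le2^{1/k}w_j$. By Lemma~\ref{lem:basic} and \eqref{eq:log}, it follows that $\tilde p_j\ge c/2$ and $|p_j^--\tilde p_j|\le3/(k\eta)$. Since $\tilde p_j/p_j=(x_j/y_j)^{1/\eta}$, two applications of \eqref{eq:log} give
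\[
u_j(\tilde p_j-p_j)\ge\frac{c}{2\eta}\,|u_j|\,|\ln(x_j/y_j)|\ge\frac c{2\eta}\cdot\frac{u_j^2}{x_j+y_j}.
\]
As $\sum_j(x_j+y_j)\le6$, the Cauchy--Schwarz inequality shows that these terms sum to at least $c\|u\|_1^2/(12\eta)$. Substituting into \eqref{eq:delete-id}, we obtain
\begin{equation}\label{eq:delete}
\frac{c\|u\|_1^2}{12\eta}+\bigl(\kappa-\tfrac12\bigr)\|u\|_2^2+\tfrac12\sigma^2+x_i\,u(D_i)\le\frac{3\|u\|_1}{k\eta}.
\end{equation}

\textbf{Part (a).} Since $u(D_i)\ge-\|u\|_1$, inequality \eqref{eq:delete} gives
\begin{equation}\label{eq:l1}
\|u\|_1\le\frac{12\eta}{c}\,x_i+\frac{36}{ck}\le\frac{\kappa x_i}2+\frac\varepsilon2.
\end{equation}
In particular $\|u\|_1\le3$, because $x_i\le4/\kappa$.

\textbf{Part (b).} By \eqref{eq:delete}, we have $(\kappa/2)\|u\|_2^2\le\bigl(x_i+3/(k\eta)\bigr)\|u\|_1\le15/\kappa$.

\textbf{Part (c).} Note that $b_i-x(B_i)=-u(B_i)=u(D_i)-\sigma$. If $x_i<k^{-1/2}$, then this is at most $\|u\|_1\le\varepsilon$ by \eqref{eq:l1}. Otherwise we use \eqref{eq:delete} to get
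\[
x_i\bigl(u(D_i)-\sigma\bigr)\le\frac9{k\eta}-\frac{\sigma^2}2-x_i\sigma\le\frac9{k\eta}+\frac{x_i^2}2.
\]
Dividing by $x_i\ge k^{-1/2}$ proves the claim.

\textbf{Part (d).} The function $\phi(s)=s(c+\kappa s+b_i)^\eta$ is increasing, and $\phi(s_i)=w_i=x_ip_i^\eta$. By part (a), $|b_i-x(B_i)|\le\kappa x_i/2+\varepsilon$. Since $p_i\ge c$ and $\eta\varepsilon/c=o(1)$, we have
\begin{align*}
\phi(2x_i)&\ge2x_i(p_i-\varepsilon)^\eta\ge2w_i(1-\varepsilon/c)^\eta\ge w_i,\\
\phi(x_i/2)&\le\tfrac12x_i(p_i+\varepsilon)^\eta\le\tfrac12w_i(1+\varepsilon/c)^\eta\le w_i.\qedhere
\end{align*}
\end{proof}

Next we show that the bonuses go to few teams, all of which are already strong.

\begin{lemma}\label{lem:fav}
Every favorite $i$ has $x_i\ge c/(2\kappa)$, and there are at most $\Lambda^{1/4}$ favorites.
\end{lemma}
\begin{proof}
A favorite $i$ has $w_i\ge1/(8k)$ and $b_i\le1/\Gamma\le c$. If $s_i<c/\kappa$, then
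\[
s_i\ge w_i(3c)^{-\eta}\ge k\,3^{-\eta}/8\ge1,
\]
which is a contradiction. So $s_i\ge c/\kappa$, and Lemma~\ref{lem:delete}(d) gives $x_i\ge c/(2\kappa)$.

Suppose that there are $F\ge1$ favorites. Some favorite $i$ loses to at least $(F-1)/2$ of the others. Let $y=x(T-i)$. By Lemma~\ref{lem:delete}(b), at most $480/c^2$ teams $j$ have $|x_j-y_j|>c/(4\kappa)$. Every remaining favorite $j\ne i$ has $y_j\ge c/(4\kappa)$. Therefore
\[
\frac1\Gamma\ge b_i\ge\Bigl(\frac{F-1}2-\frac{480}{c^2}\Bigr)\frac c{4\kappa}.
\]
This gives $F\le1+960/c^2+8\kappa/(c\Gamma)=\Lambda^{1/5+o(1)}\le\Lambda^{1/4}$.
\end{proof}

We can now collect everything that we need about the scores.

\begin{lemma}\label{lem:scores}
In every tournament, the scores have the following properties.
\begin{enumerate}
\item[(a)] They satisfy $t(N)\le7$.
\item[(b)] Changing one loss of team $i$ into a win does not lower $t_i$.
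\item[(c)] If $T,T'$ are $S$-adjacent and $|S|\le k$, then $t'(S)\le2562\,\Gamma\,t(S)$.
\item[(d)] If $\ell_v<k$, then $t(B_v\cup\{v\})\ge1/(4\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part (a).} Lemmas~\ref{lem:basic}, \ref{lem:delete}(d), and~\ref{lem:fav} give $t(N)\le6+\Lambda^{1/4}/\Gamma\le7$.

\textbf{Part (b).} The change leaves $T-i$ as it was and removes one team from $B_i$. So $b_i$ and $\ell_i$ fall, and $w_i$ rises. Hence $s_i$ rises, and if $i$ was a favorite then it remains one.

\textbf{Part (c).} By Lemmas~\ref{lem:delete}(d) and~\ref{lem:stable}(a), we have $s'(S)\le2x'(S)\le1280\,\Gamma\,x(S)$. If $S$ contains no favorite of $T'$, then it receives no bonus in $T'$. Otherwise, Lemmas~\ref{lem:fav} and~\ref{lem:stable}(b) give $x(S)\ge\Lambda^{-3/2}$. The total bonus in $T'$ is then at most
\[
\frac{\Lambda^{1/4}}{\Gamma}\le\frac{\Lambda^{7/4}}{\Gamma}\,x(S)\le\Gamma\,x(S).
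\]
In both cases $t'(S)\le1281\,\Gamma\,x(S)$. Finally, $x(S)\le2t(S)$ by Lemma~\ref{lem:delete}(d).

\textbf{Part (d).} If $v$ is a favorite, then $t_v\ge1/\Gamma$. Otherwise $b_v>1/\Gamma$, and Lemma~\ref{lem:delete}(c) gives $x(B_v\cup\{v\})\ge1/\Gamma-\varepsilon\ge1/(2\Gamma)$. The claim follows because $t_j\ge x_j/2$ for all $j$.
\end{proof}

\subsection{Properties of \mainRule}
Let $r$ denote the rule, and let $q^z(T)$ be the lottery of Step~6 once $z$ has been drawn. By Lemma~\ref{lem:scores}(a), $q^z(T)$ is a probability distribution that gives $z$ probability at least $1/2$. So the rule is well defined, and Step~5 makes it Condorcet consistent.

\begin{lemma}\label{lem:mono}
\mainRule\ is monotone.
\end{lemma}
\begin{proof}
Let $i$ beat $j$ in $T$, and let $T'$ be obtained by reversing this match. We show that $r_i(T)\ge r_i(T')$. If $T'$ has a Condorcet winner, then that team is not $i$, so $r_i(T')=0$. If only $T$ has a Condorcet winner, then that team is $i$, so $r_i(T)=1$.

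If neither tournament has a Condorcet winner, we compare $q^z_i(T)$ and $q^z_i(T')$ for each $z$. For $z\in\{i,j\}$ they are equal, since $T-z=T'-z$. For every other $z$, Lemma~\ref{lem:scores}(b) gives $q_i^z(T)\ge q_i^z(T')$.
\end{proof}

\begin{lemma}\label{lem:mnm}
\mainRule\ is $k$-MNM-$\delta$ for $\delta=2562\,\Gamma$.
\end{lemma}
\begin{proof}
Let $T,T'$ be $S$-adjacent, with $|S|\le k$. A Condorcet winner outside $S$ in either tournament is a Condorcet winner in both, and then $r_S(T)=r_S(T')=0$. If $T$ has a Condorcet winner in $S$, then $r_S(T)=1$. So we may assume that $T$ has no Condorcet winner, and that any Condorcet winner of $T'$ lies in $S$.

\textbf{Case 1} \emph{($T'$ has a Condorcet winner $v\in S$)}\textbf{.} In $T$ we have $B_v\cup\{v\}\subseteq S$, and so $\ell_v<k$. If $z\in S$, then $q_S^z(T)\ge1/2$. If $z\notin S$, then Lemma~\ref{lem:scores}(d), applied to $T-z$, gives $q_S^z(T)\ge1/(56\Gamma)$. Hence $r_S(T')=1\le56\,\Gamma\,r_S(T)$.

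\textbf{Case 2} \emph{($T'$ has no Condorcet winner)}\textbf{.} If $z\in S$, then $q_S^z(T')\le1\le2q_S^z(T)$. If $z\notin S$, then $T-z$ and $T'-z$ are $S$-adjacent, and Lemma~\ref{lem:scores}(c) gives $q_S^z(T')\le2562\,\Gamma\,q_S^z(T)$. Averaging over $z$ completes the proof.
\end{proof}

Since $\Gamma=\ln k/(\ln\ln k)^2$, Lemmas~\ref{lem:mono} and~\ref{lem:mnm} complete the proof of Theorem~\ref{thm:upper}.

\section{Discussion and Conclusions}
The best multiplicative guarantee against coalitions of size $k$ is $(\log k)^{1-o(1)}$, and requiring monotonicity costs at most a factor $O(\log\log k)$. This separates the multiplicative measure from the additive one, for which a single constant works for all $k$. It also shows that the degree of selfishness needed to deter collusion must grow with the size of the coalition.

Several questions remain. Our two bounds differ by a factor of $\log\log k$, and we do not know which is closer to the truth. Both are asymptotic, so they do not determine $\delta^*(k)$ for small $k$ such as $3$. For $k$-NM$_\lambda$ we prove only a lower bound, and we do not know whether a value of $\lambda$ independent of $n$ exists for each fixed $k\ge3$. Finally, it would be good to have one rule that combines the monotonicity of Theorem~\ref{thm:upper} with the properties in Theorem~\ref{thm:tcc} below.

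\begin{thebibliography}{99}
\bibitem{AK} A.~Altman and R.~Kleinberg. Nonmanipulable randomized tournament selections. In \emph{AAAI}, 2010.
\bibitem{APT} A.~Altman, A.~D. Procaccia, and M.~Tennenholtz. Nonmanipulable selections from a tournament. In \emph{IJCAI}, 2009.
\bibitem{CMT} G.~de~Clippel, H.~Moulin, and N.~Tideman. Impartial division of a dollar. \emph{Journal of Economic Theory}, 139, 2008.
\bibitem{DW} A.~Dinev and S.~M. Weinberg. Tight bounds on 3-team manipulations in randomized death match. In \emph{WINE}, 2022.
\bibitem{DLW} K.~Ding, B.~Li, and F.~Wang. How well can strategyproof tournament rules resist pairwise manipulation? arXiv:2609.07062, 2026.
\bibitem{Faltings} B.~Faltings. A budget-balanced, incentive-compatible scheme for social choice. In \emph{Agent-Mediated Electronic Commerce VI}, 2004.
\bibitem{Fishburn} P.~C. Fishburn. Probabilistic social choice based on simple voting comparisons. \emph{Review of Economic Studies}, 51, 1984.
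\bibitem{FR} D.~C. Fisher and J.~Ryan. Optimal strategies for a generalized ``scissors, paper, and stone'' game. \emph{American Mathematical Monthly}, 99, 1992.
\bibitem{LLL} G.~Laffond, J.-F. Laslier, and M.~Le~Breton. The bipartisan set of a tournament game. \emph{Games and Economic Behavior}, 5, 1993.
\bibitem{MP} R.~D. McKelvey and T.~R. Palfrey. Quantal response equilibria for normal form games. \emph{Games and Economic Behavior}, 10, 1995.
\bibitem{MSS} D.~Mik\v{s}an\'ik, A.~Schvartzman, and J.~Soukup. On approximately strategy-proof tournament rules for collusions of size at least three. In \emph{ADT}, 2024.
\bibitem{PSW} D.~Pennock, D.~Schoepflin, and K.~Wang. Strategyproof tournament rules for teams with a constant degree of selfishness. In \emph{WINE}, 2025.
\bibitem{PSX} D.~Pennock, A.~Schvartzman, and E.~Xue. Toward fair and strategyproof tournament rules for tournaments with partially transferable utilities. In \emph{ADT}, 2024.
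\bibitem{Rosen} J.~B. Rosen. Existence and uniqueness of equilibrium points for concave $n$-person games. \emph{Econometrica}, 33, 1965.
\bibitem{SSW} J.~Schneider, A.~Schvartzman, and S.~M. Weinberg. Condorcet-consistent and approximately strategyproof tournament rules. In \emph{ITCS}, 2017.
\bibitem{SWZZ} A.~Schvartzman, S.~M. Weinberg, E.~Zlatin, and A.~Zuo. Approximately strategyproof tournament rules: On large manipulating sets and cover-consistence. In \emph{ITCS}, 2020.
\end{thebibliography}

\appendix
\section{Refined Fairness Guarantees}
The rule \mainRule\ depends on $k$, and it can select a team that lost every match. If we do not insist on monotonicity, both features can be removed at the cost of a power of $\log\log k$.

\begin{definition}
The \emph{top cycle} of a tournament is the smallest nonempty set of teams that beat all teams outside the set. A rule is \emph{top cycle consistent} if it always selects a team from the top cycle.
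\end{definition}

Top cycle consistency implies Condorcet consistency. Let $A$ be the skew-symmetric matrix with $A_{ij}=1$ when $i$ beats $j$. Define a penalty function on $[0,1]$ by
\[
\psi(0)=0,\qquad\psi(t)=\frac1{\ln\bigl(8+\ln(1/t)\bigr)}\quad\text{for }t>0.
\]
This function is continuous and strictly increasing, and its values lie in $[0,1)$.

\begin{rulebox}{\tccRule}
Output the unique probability distribution $x$ such that every team $i$ with $x_i>0$ maximizes $(Ax)_i-\psi(x_i)$ over all teams.
\end{rulebox}

\subsection{Properties of \tccRule}
\begin{lemma}\label{lem:pml}
The distribution $x$ exists and is unique. If $T,T'$ are $S$-adjacent, then
\begin{equation}\label{eq:pml}
\sum_{i\in N}(x_i'-x_i)\bigl(\psi(x_i')-\psi(x_i)\bigr)\le2\,x(S)\,x'(S).
\end{equation}
\end{lemma}
\begin{proof}
For existence, apply Kakutani's theorem to the correspondence that sends $x$ to the set of distributions supported on the maximizers of $(Ax)_i-\psi(x_i)$. Now let $x,x'$ be any solutions for $T,T'$, and apply $\psi$ coordinatewise. By definition,
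\[
(x'-x)^{\top}\bigl(Ax-\psi(x)\bigr)\le0\qquad\text{and}\qquad(x-x')^{\top}\bigl(A'x'-\psi(x')\bigr)\le0.
\]
Adding these inequalities bounds the left side of \eqref{eq:pml} by $(x'-x)^{\top}(A'x'-Ax)$. By skew-symmetry, this equals $x'^{\top}(A'-A)x$. The entries of $A'-A$ are at most $2$ and vanish outside $S\times S$, which proves \eqref{eq:pml}. Taking $S=\emptyset$ gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:tcc}
\tccRule\ is top cycle consistent.
\end{lemma}
\begin{proof}
Let $C$ be the top cycle, and suppose that $\beta=x(N\setminus C)>0$. By skew-symmetry, the $x$-weighted average of $(Ax)_j$ over $N\setminus C$ is $\beta-1$. So some $j\notin C$ has $x_j>0$ and $(Ax)_j\le\beta-1$. Similarly, some $i\in C$ has $(Ax)_i\ge\beta$: if $\beta<1$, average over $C$, and if $\beta=1$, take any $i\in C$. Then
\[
(Ax)_i-\psi(x_i)>\beta-1\ge(Ax)_j-\psi(x_j).
\]
So $j$ is not a maximizer, which is a contradiction.
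\end{proof}

\begin{lemma}\label{lem:pml-mnm}
For every $k$, \tccRule\ is $k$-MNM-$(12\,U_k\ln^2U_k)$, where $U_k=9+\ln(4k)$.
\end{lemma}
\begin{proof}
Let $T,T'$ be $S$-adjacent with $|S|\le k$, and write $a=x(S)$ and $a'=x'(S)$. We may assume that $a'>8a$. Let
\[
H=\{i\in S:x_i'\ge2x_i\text{ and }x_i'\ge a'/(4k)\}.
\]
Then $x'(S\setminus H)\le2a+a'/4\le a'/2$. Put $U=9+\ln(4k/a')$. The derivative of $1/\ln u$ is $-1/(u\ln^2u)$, so every $i\in H$ satisfies
\[
\psi(x_i')-\psi(x_i)\ge\psi(x_i')-\psi(x_i'/2)\ge\frac{\ln2}{U\ln^2U}.
\]
Every such $i$ also has $x_i'-x_i\ge x_i'/2$. All terms on the left of \eqref{eq:pml} are nonnegative, so
\[
\frac{a'}4\cdot\frac{\ln2}{U\ln^2U}\le2aa'.
\]
It follows that $a'\le12a\cdot a'U\ln^2U$. The derivative of $a'U\ln^2U$ with respect to $a'$ is $U\ln^2U-\ln^2U-2\ln U$, which is positive for $U\ge9$. So this quantity is at most its value at $a'=1$, which is $U_k\ln^2U_k$.
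\end{proof}

Lemmas~\ref{lem:pml}, \ref{lem:tcc}, and~\ref{lem:pml-mnm} together give the following theorem.

\begin{theorem}\label{thm:tcc}
For any number of teams, \tccRule\ is top cycle consistent, and it is $k$-MNM-$O(\log k\,(\log\log k)^2)$ for all $k$ simultaneously.
\end{theorem}

\end{document}
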